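\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\RI}{\textnormal{\textsc{Reach Improvement}}}
\newcommand{\Link}{\textnormal{\textsc{Link}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\hQ}{\widehat{\mathcal{Q}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\amin}{\alpha_{\min}}
\newcommand{\amax}{\alpha_{\max}}
\newcommand{\poly}{\operatorname{poly}}

\title{Near-Optimal Reach in Probabilistic Graphs by Adding $O(k)$ Edges}
\author{Claude}
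\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a probabilistic graph, edges are active independently with given probabilities. The \emph{reach} of a set of sources is the least probability with which a source is joined to a vertex by active edges. \RI{} asks for $k$ new edges that maximize the reach. The guarantees of Bhaskara, Crane, Jain, Mazumder, Sullivan and Yalamanchili lose a factor polynomial in $k$, even when $O(k\log n)$ edges may be added. They therefore do not promise a reliable network, however reliable it could be made.

We give a bicriteria approximation scheme. If the best $k$ edges have reach $\beta^*$, we find $O(k/\eps)$ edges whose reach $\beta$ satisfies
\[ 1-\beta\le(1+\eps)(1-\beta^*). \]
In particular $\beta\ge\beta^*-\eps$. This holds for every source set and every value of $\beta^*$, when the activation probabilities are bounded away from $0$ and $1$, and it needs no oracle for connection probabilities. When $1-\beta^*\le\eps^2n^{-6}$, we obtain a $1+O(\eps)$ guarantee deterministically, for arbitrary activation probabilities and an arbitrary set of permitted new edges. The proofs use a potential supported on the endpoints of an optimal solution, and a rounding procedure that covers all prefixes of all near-minimum cuts at once.
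\end{abstract}

\section{Introduction}

Links in a communication network fail, and people in a social network pass on only part of what they hear. A common model for both is a \emph{probabilistic graph}: an undirected graph on $n$ vertices in which each edge $e$ is active with probability $\alpha_e$, independently of the others. The \emph{proximity} $\mathcal P_G(u,v)$ is the probability that active edges join $u$ to $v$. For a set $V_s$ of sources, the \emph{reach} is
\[ \beta_G(V_s)=\min_{u\in V_s}\ \min_{v\in V}\ \mathcal P_G(u,v). \]
In \RI{} we may add $k$ edges, and we wish to make the reach as large as possible. We write $\beta^*$ for the optimum.

Bashardoust et al.~\cite{bash} proposed the case $V_s=V$ as a way to equalize access to information, and studied it experimentally. Bhaskara et al.~\cite{source} proved the first guarantees, assuming an oracle for proximities and activation probabilities in a fixed range $[\amin,\amax]$. With $k$ edges they achieve reach $(\beta^*)^{c}\poly(\amin/k)$, where $c$ is $4$ or $8$ depending on the source set. With $O(k\log n)$ edges they achieve $\beta^*\poly(\amin/k)$. They also show that it is NP-hard to achieve $(\beta^*)^{1.1}$ with any constant multiple of $k$ edges.

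These results say little about the instances that motivate the problem. The designer of a multicast network wants a reach such as $0.999$. On such an instance, each guarantee above tends to zero as $k$ grows. The hardness result does not apply either, since its instances have $\beta^*\to0$. This leaves a basic question: \emph{if $k$ edges can make a network reliable, can we find $O(k)$ edges that make it about as reliable?}

\subsection{Our Results}

We answer this question positively. For a reliable network, the quantity to approximate is the \emph{failure probability} $1-\beta_G(V_s)$, and we approximate it to any desired relative accuracy.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:i1}
Suppose that $\amax<1$. For every source set and every $\eps>0$, a randomized polynomial-time algorithm finds a set $S$ of $O(k/\eps)$ new edges with
\[ 1-\beta_{G+S}(V_s)\le(1+\eps)(1-\beta^*). \]
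\end{theorem}

Neither the accuracy nor the factor by which we exceed the budget depends on $n$, $k$ or $\beta^*$. A simpler algorithm gives reach $\beta^*-\eps$ with $O(k/\eps)$ edges, and it also allows $\amax=1$ (Theorem~\ref{thm:additive}). So whenever $\beta^*$ is bounded away from zero, both the $\log n$ factor in the budget and the $\poly(k)$ loss in the reach can be removed.

The $\log n$ factor in~\cite{source} comes from a potential with one term for each pair of vertices. Our potential has at most $2k$ terms: it is the expected number of endpoints of an optimal solution that are cut off from a fixed source. The algorithm cannot evaluate it, but can still decrease it. If a vertex does worse than it does in the optimum, then its component is often cut off from the source while containing an optimal endpoint. Since edges are undirected, connecting the vertex also connects that endpoint. For a relative guarantee, the potential must start at $O(k(1-\beta^*))$. We arrange this by randomly rounding a convex program.

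This argument uses the freedom to join any two vertices. In practice only some links can be built, and their quality varies widely. Our second result removes these assumptions for highly reliable networks.

\begin{theorem}[Informal version of Theorem~\ref{thm:cand}]\label{thm:i2}
Suppose that new edges must come from a given set of candidates, and that all activation probabilities are arbitrary. If $1-\beta^*\le\eps^2n^{-6}$, a deterministic polynomial-time algorithm finds $O(k/\eps)$ candidates with failure probability at most $(1+O(\eps))(1-\beta^*)$.
\end{theorem}

Here a failure probability is close to a sum over near-minimum cuts. A fractional solution protects each cut to a different degree, using edges of very different quality, and the rounding must respect all of these degrees. We order the candidates by quality and prove that the fractional mass of every prefix of every near-minimum cut can be preserved, up to taking its integer part, with only a constant factor more edges (Lemma~\ref{lem:prefix}). Theorem~\ref{thm:i1} relies on Theorem~\ref{thm:i2} when failures are too rare to sample.

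Our guarantees have limits. They exceed the budget, and they say nothing when $\beta^*\le\eps/(1+\eps)$. Section~\ref{sec:lower} explains why some limits of this kind are needed. We do not know whether $1/\eps$ is the best budget factor, or whether Theorem~\ref{thm:i2} extends to constant failure probabilities. Its constants are large, and we have not optimized them.

\subsection{Related work}

The closest work is~\cite{source}, from which we take the problem and the idea of connecting vertices to a common center. Our repair step resembles heuristics of~\cite{bash} that attach the worst pair to a central vertex, and the Myopic rule of Fish et al.~\cite{fish} for maximin seeding in the independent cascade model~\cite{kkt}. Becker et al.~\cite{becker} study random seed sets that are fair in expectation. Our rounding produces a solution of this kind, which we then correct in the manner of randomized rounding with alteration~\cite{srin}. Ke et al.~\cite{ke} study edge additions for a single pair of vertices.

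Feng, Fu and Guo~\cite{ffg} recently gave an FPRAS for proximity, and showed that approximating the failure probability of a given pair is \#BIS-hard. We avoid this obstacle because we only need accuracy relative to the worst pair. The description of rare failures by near-minimum cuts is due to Karger~\cite{karger} and builds on Lomonosov and Polesskii~\cite{lp}.

Section~\ref{sec:cand} is related to capacitated network design, for which logarithmic approximations are given in~\cite{cckk,bcks}. That problem controls the minimum cut, which determines the failure probability only up to a factor polynomial in $n$. We use the knapsack-cover inequalities and round-or-cut method of Carr et al.~\cite{cflp}, and the view of capacities as priorities from~\cite{cgk}. Our rounding works one binary digit at a time, as in~\cite{lsv}. It uses tree packings as in~\cite{karger2}, and a matrix barrier inspired by spectral sparsification~\cite{bss}, its online version~\cite{cmp}, and one-sided spectral rounding~\cite{lz}.

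\section{Preliminaries}\label{sec:prelim}

A probabilistic graph $G=(V,E,\{\alpha_e\})$ is a simple graph on $n\ge2$ vertices, with a rational probability $\alpha_e\in[\amin,\amax]$ for every pair $e\in\binom V2$. Here $0<\amin\le\amax\le1$ are constants, on which the $O(\cdot)$ notation may depend until the end of Section~\ref{sec:scheme}.

\begin{center}
\begin{tabular}{@{}lp{0.8\textwidth}@{}}
\multicolumn{2}{@{}l}{\RI}\\[3pt]
\textbf{Input:} & A probabilistic graph $G$, a nonempty set $V_s\subseteq V$, and an integer $k\ge1$.\\
\textbf{Task:} & Choose at most $k$ non-edges $S$ so as to maximize $\beta_{G+S}(V_s)$.
\end{tabular}
\end{center}

We write $\Q_G(u,v)=1-\mathcal P_G(u,v)$, and we call
\[ \delta(S)=\max_{u\in V_s,\,v\in V}\Q_{G+S}(u,v)=1-\beta_{G+S}(V_s) \]
the \emph{failure probability} of $S$. Adding edges never increases it. We fix an optimal solution $S^*$ with endpoint set $V(S^*)$, and put $\delta^*=\delta(S^*)$. We also fix one source $s\in V_s$. For a vector $x$ and a set $C$ of coordinates, $x(C)$ is the sum of $x$ over $C$, and $|x|$ is the sum of all coordinates. Throughout, $0<\eps\le1/10$, and polynomial time means polynomial in the input length and $1/\eps$.

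A \emph{configuration} $\omega$ declares each pair $e\in\binom V2$ active or inactive. In a random configuration, $e$ is active with probability $\alpha_e$, independently. One configuration gives a realization of every graph $G+S$, namely the active pairs in $E\cup S$. The components of this realization are the \emph{clusters} of $G+S$ in $\omega$.

We will want to connect the same vertex to $s$ many times, and parallel edges are not allowed. So we use paths of length two.

\begin{definition}
For $v\ne s$, the operation $\Link(v)$ picks $z\in V\setminus\{v,s\}$ uniformly at random and adds whichever of $vz$ and $zs$ is not yet present. The operation $\Link(s)$ does nothing. Let $a=\amin^2/4$. A configuration is \emph{rich} if for every $v\ne s$ there are at least $an$ vertices $z$ for which $vz$ and $zs$ are both active.
\end{definition}

In any fixed rich configuration, $\Link(v)$ joins $v$ to $s$ with probability at least $a$. This probability is over the choice of $z$ alone.

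Given $\xi>0$, a \emph{$\xi$-sample} consists of $N=\lceil n^2/\xi^2\rceil$ independent random configurations. Let $\hQ_S(u,v)$ be the fraction of them in which $u$ and $v$ lie in different clusters of $G+S$. The sample is \emph{good} if all its configurations are rich and
\[ |\hQ_S(u,v)-\Q_{G+S}(u,v)|\le\xi\qquad\text{for all }S,u,v. \]

\begin{lemma}\label{lem:sample}
There is a constant $C$ such that, if $n\ge C\ln(1/\eps)$ and $\eps^3n^{-6}\le\xi\le1$, then a $\xi$-sample is good with probability at least $9/10$.
\end{lemma}

\begin{proof}
We may assume $n\ge4$. For fixed $v$, the $n-2$ paths $v,z,s$ are edge-disjoint, and the expected number of active ones is at least $\amin^2n/2=2an$. By a Chernoff bound, a configuration fails to be rich with probability at most $ne^{-an/4}$. By Hoeffding's inequality, each of the at most $2^{n^2/2}n^2$ estimates errs by more than $\xi$ with probability at most $2e^{-2n^2}$. Since $N\le2n^{14}\eps^{-6}$, a union bound finishes the proof.
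\end{proof}

If $n<C\ln(1/\eps)$, we can add all $O(\ln^2(1/\eps))=O(1/\eps)$ non-edges, which is at least as good as $S^*$. So in Section~\ref{sec:scheme} we assume $n\ge\max\{4,C\ln(1/\eps)\}$.

\section{An Approximation Scheme for \RI}\label{sec:scheme}

\begin{theorem}\label{thm:main}
Suppose that $\amax<1$. There is a randomized polynomial-time algorithm for \RI{} that outputs a set $S$ of $O(k/\eps)$ non-edges such that $\delta(S)\le(1+\eps)\delta^*$ with probability at least $3/4$.
\end{theorem}

We first analyze a repair procedure, which by itself gives an additive guarantee. We then show how to choose its starting point.

\subsection{Warm-up: An Additive Approximation}

\begin{algorithm}[Repair]\label{alg:repair}
The input is a sample and a set $S_0$ of non-edges. Start with $S=S_0$ and repeat the following $R=\lceil60k/(a\eps)\rceil$ times.
\begin{enumerate}
\item Find $(u,v)\in V_s\times V$ maximizing $\hQ_S(u,v)$.
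\item Perform $\Link(u)$ and $\Link(v)$, putting the new edges in $S$.
\end{enumerate}
\end{algorithm}

The algorithm adds at most $4R=O(k/\eps)$ edges. We analyze it with the potential
\[ \Psi(S)=\sum_{t\in V(S^*)}\hQ_S(s,t). \]
This is the average, over the sample, of the number of optimal endpoints outside the cluster of $s$.

\begin{lemma}[The Repair Lemma]\label{lem:repair}
Fix a good $\xi$-sample, and run Algorithm~\ref{alg:repair} from a possibly random set $S_0$. For every $\gamma>0$, the output $S$ satisfies
\[ \Pr\bigl[\delta(S)>\delta^*+2\xi+\gamma\bigr]\le\frac{\E\,\Psi(S_0)}{a\gamma R}. \]
\end{lemma}

\begin{proof}
Call a round \emph{productive} if the pair it selects has $\hQ_S(u,v)\ge\delta^*+\xi+\gamma$. We show that a productive round decreases $\Psi$ by at least $a\gamma$ in expectation.

The sample is good, so $\hQ_{S^*}(u,v)\le\delta^*+\xi$. Hence in at least a $\gamma$ fraction of the configurations, $u$ and $v$ are connected in $G+S^*$ but not in $G+S$. Fix such a configuration. At least one of $u$ and $v$, say $z$, lies in a cluster $K$ of $G+S$ that does not contain $s$. An active path from $u$ to $v$ in $G+S^*$ has exactly one end in $K$, so one of its edges leaves $K$. That edge is active and is not in $E\cup S$, so it belongs to $S^*$. Thus $K$ contains a vertex $t\in V(S^*)$.

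The configuration is rich, so with probability at least $a$ the operation $\Link(z)$ joins $K$, and with it $t$, to $s$. No vertex is ever disconnected from $s$ by adding edges. Averaging over the sample gives the claimed decrease.

The potential is nonnegative and never increases. So the expected number of productive rounds is at most $\E\,\Psi(S_0)/(a\gamma)$. If the output has $\delta(S)>\delta^*+2\xi+\gamma$, then some pair in $V_s\times V$ has $\hQ_S>\delta^*+\xi+\gamma$ at the end. By monotonicity, all $R$ rounds were then productive. The lemma follows from Markov's inequality.
\end{proof}

\begin{theorem}\label{thm:additive}
For any $\amax\le1$, there is a randomized polynomial-time algorithm that outputs a set $S$ of $O(k/\eps)$ non-edges such that $\beta_{G+S}(V_s)\ge\beta^*-\eps$ with probability at least $3/4$.
\end{theorem}

\begin{proof}
Draw an $(\eps/3)$-sample and run Algorithm~\ref{alg:repair} from $S_0=\emptyset$. We have $\Psi(S_0)\le2k$. If the sample is good, Lemma~\ref{lem:repair} with $\gamma=\eps/3$ shows that $\delta(S)>\delta^*+\eps$ has probability at most $6k/(a\eps R)\le1/10$.
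\end{proof}

\paragraph{Remark.} The same potential analyzes the Myopic rule of~\cite{fish} on undirected graphs, when probabilities are known exactly. This rule repeatedly seeds the vertex least likely to be reached. While that vertex's probability is more than $\eps$ below the maximin optimum for $k$ seeds, seeding it increases the expected number of optimal seeds reached by more than $\eps$. So $\lceil k/\eps\rceil$ steps come within $\eps$ of that optimum.

\subsection{Relative Approximation: Proof of Theorem~\ref{thm:main}}

To apply the Repair Lemma with $\gamma=\eps\delta^*$, we need $\E\,\Psi(S_0)=O(k\delta^*)$. We do not know $V(S^*)$, so we ask that every vertex have failure probability $O(\delta^*)$ \emph{in expectation} over $S_0$. This is much weaker than asking one set $S_0$ to serve all vertices, and it needs no union bound.

Let $\theta=1-\amax\in(0,1)$, and let $C_v$ denote the cluster of $v$ in $G$. For $x\in\mathbb R_{\ge0}^V$ define
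\[ f_v(x)=\E\bigl[\one\{s\notin C_v\}\,\theta^{\,x(C_v)}\bigr], \]
and let $\widehat f_v(x)$ be the corresponding average over a sample. Both functions are convex and nonincreasing in $x$.

\begin{lemma}\label{lem:convex}
There is a vector $x^*\ge0$ with $|x^*|=2k$ and $f_v(x^*)\le\delta^*$ for every $v$.
\end{lemma}

\begin{proof}
Let $x^*_z$ be the number of edges of $S^*$ at $z$. Condition on a realization of $G$ with $s\notin C_v$. At most $x^*(C_v)$ edges of $S^*$ leave $C_v$. With probability at least $\theta^{x^*(C_v)}$ all of them are inactive, and then $v$ is not connected to $s$ in $G+S^*$. Hence $f_v(x^*)\le\Q_{G+S^*}(s,v)\le\delta^*$. If $|x^*|<2k$, increase any coordinate.
\end{proof}

\begin{algorithm}\label{alg:main}
Let $\delta_0=\eps^2n^{-6}$ and $\xi=\eps\delta_0$.
\begin{enumerate}
\item Draw a $\xi$-sample.
\item Find $x\ge0$ with $|x|=2k$ that minimizes $\max_v\widehat f_v(x)$ up to an additive error $\xi$.
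\item Draw $T=\lceil2k\ln(1/\theta)/a\rceil$ vertices independently from the distribution $x/(2k)$, and perform $\Link$ on each. Let $S_0$ be the set of edges added.
\item Run Algorithm~\ref{alg:repair} from $S_0$.
\end{enumerate}
\end{algorithm}

Step~2 minimizes an explicit convex Lipschitz function over a simplex to inverse polynomial accuracy, so the projected subgradient method takes polynomial time. The algorithm adds at most $2T+4R=O(k/\eps)$ edges.

\begin{lemma}\label{lem:moderate}
If $\delta^*\ge\delta_0$, then Algorithm~\ref{alg:main} achieves $\delta(S)\le(1+3\eps)\delta^*$ with probability at least $3/4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:convex} and Hoeffding's inequality, $\max_v\widehat f_v(x^*)\le\delta^*+\xi$ except with probability $ne^{-2n^2}\le1/20$. Fix a good sample for which this holds. Since $\xi\le\eps\delta^*$, the vector found in Step~2 has $\widehat f_v(x)\le\delta^*+2\xi\le3\delta^*$ for every $v$.

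Fix a vertex $v$ and a configuration of the sample in which $s\notin C_v$. Each draw of Step~3 picks a vertex of $C_v$ and joins it to $s$ with probability at least $a\,x(C_v)/(2k)$, independently of the other draws. So $v$ remains disconnected from $s$ with probability at most
\[ \exp\bigl(-Ta\,x(C_v)/(2k)\bigr)\le\theta^{\,x(C_v)}. \]
Averaging over the sample gives $\E\,\hQ_{S_0}(s,v)\le\widehat f_v(x)\le3\delta^*$. Therefore $\E\,\Psi(S_0)\le6k\delta^*$.

Apply Lemma~\ref{lem:repair} with $\gamma=\eps\delta^*$. It shows that $\delta(S)>(1+3\eps)\delta^*$ has probability at most $6k/(a\eps R)\le1/10$. The three error probabilities sum to at most $1/10+1/20+1/10=1/4$.
\end{proof}

For smaller $\delta^*$ we use Theorem~\ref{thm:cand}, whose proof is independent of this section.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A vertex other than $s$ is isolated with probability at least $\theta^n$, so $\delta^*\ge\theta^n$. Run the algorithm of Theorem~\ref{thm:cand}, with all non-edges as candidates, for the targets $\delta_0(1+\eps)^{-j}$, $j=0,1,\dots$, stopping at the first target below $\theta^n$. There are $O(n/\eps)$ targets.

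Suppose some run returns a set, and output the set for the smallest such target. Every run with target at least $\delta^*$ returns a set. So the chosen target is at most $(1+\eps)\delta^*$, both when $\delta^*\le\delta_0$ and when $\delta^*>\delta_0$. The output has failure probability $(1+O(\eps))\delta^*$.

If no run returns a set, then $\delta^*>\delta_0$, and we use Algorithm~\ref{alg:main}. Dividing $\eps$ by a constant completes the proof.
\end{proof}

\section{Generalizing to Arbitrary Candidate Edges}\label{sec:cand}

In this section $G$ is any multigraph on $V$, possibly disconnected, and the new edges must be chosen from a given multiset $F$ of \emph{candidates}. Each existing or candidate edge has an arbitrary rational activation probability in $(0,1]$. We define $\delta(S)$, $S^*$ and $\delta^*$ as before, for $S\subseteq F$. All hidden constants are now absolute.

\begin{theorem}\label{thm:cand}
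There is a deterministic polynomial-time algorithm that, given such an instance and a rational target $0<\delta\le\eps^2n^{-6}$, either correctly reports that $\delta^*>\delta$, or returns a set $S$ of $O(k/\eps)$ candidates with $\delta(S)\le(1+O(\eps))\delta$.
\end{theorem}

Give each edge the \emph{weight} $w_e=\ln\frac1{1-\alpha_e}$. A \emph{cut} is an unordered partition of $V$ into two nonempty sides. We name it by either side $U$, and write $\partial U$ for the edges that cross it. These edges are all inactive with probability $e^{-w(\partial U)}$.

We first make the weights rational. If there are $m$ existing and candidate edges, lower each weight to a positive rational number of polynomial length and of size $O(\log(m/\delta))$, so that $e^{-w_e}$ grows by at most $\delta^2/m$. No failure probability decreases, and none grows by more than $\delta^2$. After raising $\delta$ by at most $2\delta^2$ and doubling $\eps$, we may thus assume that the weights are such rationals, that $\delta=e^{-\Lambda}$ with $\Lambda$ rational, and that $\eps\le1/5$.

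\subsection{Reducing to Near-Minimum Cuts}

Every cut separates some source from some vertex. So if $\delta^*\le\delta$, every cut of $G+S^*$ has weight at least $\Lambda$. We begin by securing a constant fraction of this weight. Put $\lambda=2\Lambda/5$, and note that $\lambda\ge2\ln n$.

\begin{lemma}\label{lem:backbone}
In polynomial time we can either report correctly that $\delta^*>\delta$, or find a set $B$ of at most $14k$ candidates such that every cut of $G+B$ has weight at least $\lambda$.
\end{lemma}

The next lemma is a form of the cut estimates in~\cite{karger,lp}. We prove both lemmas in the appendices.

\begin{lemma}\label{lem:cuts}
Let $\Gamma$ be a weighted graph on $V$ whose cuts all have weight at least $\mu\ge2\ln n$.
\begin{enumerate}
\item[(a)] For $\rho\ge1$, at most $n^{2\rho}$ cuts have weight at most $\rho\mu$. The sum of $e^{-w(\partial U)}$ over the remaining cuts is at most $(n^2e^{-\mu})^\rho$.
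\item[(b)] The sum of $e^{-w(\partial U)}$ over the cuts that separate $u$ from $v$ is at most $\Q_\Gamma(u,v)+n^3e^{-3\mu/2}$.
\end{enumerate}
\end{lemma}

From now on we treat $B$ as part of $G$, and remove it from $F$ and from $S^*$. This does not increase $\delta(S^*)$. Let $g(U)\ge\lambda$ be the weight of the cut $U$ in the new $G$, and let $\partial U$ refer only to candidates. Let
\[ \U=\{U: g(U)\le30\lambda\}. \]
This family has polynomial size and can be listed in deterministic polynomial time~\cite{nni}. Let $\U_{uv}$ consist of its members that separate $u$ from $v$. For $S\subseteq F$, define
\[ Z_{uv}(S)=\sum_{U\in\U_{uv}}e^{-g(U)-w(S\cap\partial U)}. \]
Since $n^2e^{-\lambda}\le\delta^{-1/3}\delta^{2/5}=\delta^{1/15}$, a union bound and Lemma~\ref{lem:cuts}(a) give
\begin{equation}\label{eq:upper}
\Q_{G+S}(u,v)\le Z_{uv}(S)+\delta^2 .
\end{equation}
If $\delta^*\le\delta$, then Lemma~\ref{lem:cuts}(b), applied to $G+S^*$ with $\mu=\Lambda$, gives
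\begin{equation}\label{eq:lower}
Z_{uv}(S^*)\le\delta+n^3\delta^{3/2}\le(1+\eps)\delta\qquad\text{for all }(u,v)\in V_s\times V .
\end{equation}
So it suffices to control the sums $Z_{uv}$.

\subsection{Rounding All Prefixes at Once}

Order the candidates by decreasing weight. A \emph{prefix} of a cut $U$ is an initial segment of $\partial U$ in this order.

\begin{lemma}[The Prefix Lemma]\label{lem:prefix}
There is an absolute constant $J$ with the following property. Given $y\in[0,2^{-J}]^F$, we can find in polynomial time a set $H\subseteq\{e:y_e>0\}$ with $|H|\le2^{J+1}(|y|+1)$, such that
\[ |H\cap D|\ge\lfloor y(D)\rfloor\qquad\text{for every prefix $D$ of every cut in $\U$.} \]
\end{lemma}

Independent rounding would need a factor $\log n$ here, for a union bound over the cuts. We instead round one binary digit at a time. The next lemma decides which coordinates go up and which go down.

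\begin{lemma}\label{lem:signs}
Let $e_1,\dots,e_m$ be candidates, and let $\eta\in(0,1]$ be rational. In polynomial time we can find signs $\sigma_1,\dots,\sigma_m\in\{-1,1\}$ such that $\sum_i\sigma_i\le9\eta m$ and
\[ \sum_{i\le t:\ e_i\in\partial U}(\sigma_i+\eta)\ \ge\ -120\,\eta^{-4}\qquad\text{for all $t\le m$ and $U\in\U$.} \]
\end{lemma}

\begin{proof}
Assume $m\ge1$, and let $W$ be the set of endpoints of the $e_i$, so that $|W|\le2m$. Fix a root in $W$. We index vectors and matrices by $W$ minus the root, and name each cut by the side that avoids the root. Let $b_i$ be the signed incidence vector of $e_i$, and let $L=\sum_ib_ib_i^{\top}$.

\emph{A reference matrix.} The graph $G$ has minimum cut at least $\lambda$. By the theorem of Nash-Williams and Tutte, there is a distribution on its spanning trees that contains each edge $e$ with probability at most $2w_e/\lambda$. Such a distribution, with polynomial support, can be computed in polynomial time~\cite[Chapter~51]{schrijver}. For a tree $T$, let $P_T$ be the path through $W$ in the order in which a depth-first search of $T$ visits these vertices. A closed walk around $T$ uses each tree edge twice, so $P_T$ crosses any cut at most twice as often as $T$ does. Let $M$ be the expected Laplacian of $P_T$, with the root deleted. It is positive definite, and
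\begin{equation}\label{eq:ridge}
\one_U^{\top}M\one_U\le4g(U)/\lambda\le120\qquad\text{for }U\in\U .
\end{equation}
We claim that for every $\tau\ge0$,
\begin{equation}\label{eq:det}
\ln\det(M+\tau L)-\ln\det M\le3m\sqrt\tau .
\end{equation}
The left side equals $\int_0^\tau\operatorname{tr}\bigl(L(M+rL)^{-1}\bigr)\,dr$. This is convex in $M$, because matrix inversion is operator convex and $L\succeq0$. So it is enough to prove~\eqref{eq:det} when $M$ is the Laplacian of a single path, in which case $\det M=1$.

By the matrix-tree theorem, $\det(M+\tau L)$ counts the spanning trees of the union of the path and the $e_i$, where a tree using $j$ of the $e_i$ has weight $\tau^j$. Such a tree omits exactly $j$ edges of the path. Therefore
\[ \det(M+\tau L)\le\sum_j\binom mj\binom{2m}j\tau^j\le(1+\sqrt\tau)^m(1+\sqrt\tau)^{2m}\le e^{3m\sqrt\tau}, \]
which proves~\eqref{eq:det}.

\emph{Choosing the signs.} Start with $X_0=\eta^{-4}M$. At step $i$, let $r_i=b_i^{\top}X_{i-1}^{-1}b_i$. Put $\sigma_i=1$ if $r_i\ge\eta$, and $\sigma_i=-1$ otherwise. Then set
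\[ X_i=X_{i-1}+(\sigma_i+\eta)\,b_ib_i^{\top}. \]
This multiplies the determinant by $1+(\sigma_i+\eta)r_i$. The factor is at least $1+\eta+\eta^2$ when $\sigma_i=1$, and at least $1-\eta+\eta^2>0$ when $\sigma_i=-1$. A rank-one update with a positive factor preserves positive definiteness, so every $X_t$ is positive definite. Now $\one_U^{\top}X_t\one_U\ge0$ and~\eqref{eq:ridge} give the second assertion of the lemma.

For the first, suppose that $\Sigma=\sum_i\sigma_i$ is positive. The two lower bounds on the factors have product $1+\eta^2+\eta^4\ge1$. Pairing each negative step with a positive one gives
\[ \ln\det X_m-\ln\det X_0\ge\Sigma\ln(1+\eta)\ge\eta\Sigma/2 . \]
On the other hand, $X_m\preceq\eta^{-4}(M+2\eta^4L)$. By~\eqref{eq:det}, the same difference is at most $3\sqrt2\,\eta^2m$. Hence $\Sigma\le6\sqrt2\,\eta m\le9\eta m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prefix}]
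Let $\eta_j=2^{-\lfloor j/5\rfloor}$, so that $2^{-j}\eta_j^{-4}\le\eta_j$. Choose $J\ge1$ with $\sum_{j>J}\eta_j\le1/480$. Let $j_0\ge J$ be the least integer with $2^{j_0}\ge|F|$. Round every coordinate of $y$ up to a multiple of $2^{-j_0}$, and call the result $y^{(j_0)}$. This adds at most $1$ to $|y|$.

For $j=j_0,\dots,J+1$, list in order the candidates on which $y^{(j)}$ is an odd multiple of $2^{-j}$. Apply Lemma~\ref{lem:signs} to them with $\eta=\eta_j$. Obtain $y^{(j-1)}$ by adding $2^{-j}\sigma_i$ to the coordinate of each listed $e_i$. The coordinates of $y^{(j-1)}$ are multiples of $2^{-(j-1)}$ in $[0,2^{-J}]$, and zero coordinates stay zero.

Any set $D$ contains at most $2^jy^{(j)}(D)$ listed candidates. So for every prefix $D$ of a cut in $\U$,
\[ |y^{(j-1)}|\le(1+9\eta_j)\,|y^{(j)}|\qquad\text{and}\qquad y^{(j-1)}(D)\ge(1-\eta_j)\,y^{(j)}(D)-120\eta_j . \]
Combining all steps gives
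\[ |y^{(J)}|\le2(|y|+1)\qquad\text{and}\qquad y^{(J)}(D)\ge\tfrac34\,y(D)-\tfrac14 . \]
Every coordinate of $y^{(J)}$ is $0$ or $2^{-J}$. Let $H$ be its support. The bound on $|H|$ follows. If $y(D)\ge1$, then $|H\cap D|=2^Jy^{(J)}(D)\ge2^{J-1}y(D)\ge y(D)$. If $y(D)<1$, there is nothing to prove.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cand}}

We describe a procedure that takes $x\in[0,1]^F$ with $|x|\le k$. It either outputs a solution, or outputs a linear inequality that $x$ violates and that the indicator vector of $S^*$ satisfies whenever $\delta^*\le\delta$.

\paragraph{Rounding.} Let $A=\{e:x_e>2^{-J}\eps\}$. Put $y_e=x_e/\eps$ for $e\notin A$, and $y_e=0$ for $e\in A$. Let $H$ be given by the Prefix Lemma. The sets $A$ and $H$ are disjoint, and both have size $O(k/\eps)$. For $U\in\U$ and $t\ge0$, define
\[ D_U(t)=\{e\in\partial U:w_e>t\},\qquad R_U=\int_0^\infty\bigl\lfloor y(D_U(t))\bigr\rfloor\,dt,\qquad z_U=e^{-g(U)-w(A\cap\partial U)-R_U}. \]
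Each $D_U(t)$ is a prefix, so $w(H\cap\partial U)=\int_0^\infty|H\cap D_U(t)|\,dt\ge R_U$. Hence
\begin{equation}\label{eq:rounded}
Z_{uv}(A\cup H)\le\sum_{U\in\U_{uv}}z_U .
\end{equation}

\paragraph{Valid inequalities.} Let $\pi_{U,e}=\min\{1,w_e/R_U\}$, with $\pi_{U,e}=1$ when $R_U=0$. For each $(u,v)\in V_s\times V$, consider the following inequality in variables $X\in\mathbb R^F$:
\begin{equation}\label{eq:kc}
\sum_{U\in\U_{uv}}z_U\Bigl(1-\sum_{e\in\partial U\setminus A}\pi_{U,e}X_e\Bigr)\le(1+\eps)\delta .
\end{equation}
Suppose that $\delta^*\le\delta$ and that $X$ is the indicator of $S^*$. If $w(S^*\cap\partial U\setminus A)>R_U$, then the inner sum is at least $1$, and the term for $U$ is at most $0$. Otherwise that term is at most $z_U\le e^{-g(U)-w(S^*\cap\partial U)}$. So the left side is at most $Z_{uv}(S^*)$, and~\eqref{eq:kc} holds by~\eqref{eq:lower}.

If $x$ violates~\eqref{eq:kc} for some pair, the procedure outputs that inequality. Otherwise it outputs $B\cup A\cup H$.

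\paragraph{Quality of the output.} When $R_U>0$,
\[ \sum_{e\in\partial U}\pi_{U,e}\,y_e=\frac1{R_U}\int_0^{R_U}y(D_U(t))\,dt\le\frac1{R_U}\int_0^{R_U}\bigl(\lfloor y(D_U(t))\rfloor+1\bigr)\,dt\le2 . \]
When $R_U=0$, we have $y(\partial U)<1$, because $D_U(t)=\partial U$ for all small $t$. In both cases, the bracket in~\eqref{eq:kc} is at least $1-2\eps$ at $X=x$. So if $x$ satisfies all these inequalities, then~\eqref{eq:upper} and~\eqref{eq:rounded} bound the failure probability of the output by
\[ \frac{1+\eps}{1-2\eps}\,\delta+\delta^2=(1+O(\eps))\delta . \]

\paragraph{Running time.} In~\eqref{eq:kc}, we round each $z_U$ down and the right side up to rationals, by factors of at most $1+\eps$. The argument for validity is unchanged, and the final bound changes by a factor $1+O(\eps)$. Each $R_U$ is a combination of weights with integer coefficients of size at most $|F|$. So the inequalities have polynomial length, independently of $x$.

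Run the ellipsoid method on $\{x\in[0,1]^F:|x|\le k\}$, using the procedure as a separation oracle~\cite{gls}. In polynomial time, either the procedure outputs a solution, or the inequalities produced have no common solution in this polytope. In the latter case $\delta^*>\delta$. \qed

\section{Lower Bounds}\label{sec:lower}

With arbitrary candidates, the budget must be exceeded by a constant factor, even for a much weaker guarantee than that of Theorem~\ref{thm:cand}.

\begin{proposition}
There is a constant $c>1$ such that, unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm always finds at most $ck$ candidates with failure probability at most $(\delta^*)^{2/3}$. This holds even for instances with $\delta^*\le n^{-16}$.
\end{proposition}

\begin{proof}
For some $c>1$, it is NP-hard to approximate the smallest $2$-edge-connected spanning subgraph of a simple graph within a factor $c$~\cite{fernandes}. Let $G$ have no edges and let $V_s=V$. Let the candidates be the edges of the given graph, each inactive with probability $q=n^{-10}$.

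If $k$ candidates form a $2$-edge-connected spanning subgraph, a failure needs two inactive edges, so $\delta^*\le n^4q^2=n^{-16}$. Any set that is not $2$-edge-connected and spanning has failure probability at least $q>(n^{-16})^{2/3}$. Trying all values of $k$ would therefore give a $c$-approximation.
\end{proof}

In Theorems~\ref{thm:main} and~\ref{thm:additive}, the budget factor has to depend on $\eps$, unless $\mathsf{NP}\subseteq\mathsf{BPP}$. Indeed, the reduction of~\cite{source} can be run with paths of length $O(\log n)$, and its YES-instances then have $\beta^*\ge1/\poly(n)$. A budget factor independent of $\eps$ would let us take $\eps$ inverse polynomial. We would obtain reach $\beta^*/2$ on these instances with $O(k)$ edges, which that reduction rules out.

\appendix

\section{Proof of Lemma~\ref{lem:backbone}}

Give each candidate the capped weight $c_e=\min\{w_e,\Lambda\}$, and keep the weights of the edges of $G$. If $\delta^*\le\delta$, every cut of $G+S^*$ still has weight at least $\Lambda$.

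Call a vertex set \emph{strong} if it is a singleton or induces a subgraph with minimum cut at least $\lambda$; this notion is from~\cite{bk}. Two intersecting strong sets have a strong union. So the maximal strong sets partition $V$, and we call them \emph{parts}. They can be found by repeated minimum cut computations, and adding edges only merges them.

The edges running between any $j$ parts have total weight at most $\lambda(j-1)$. For $j\ge2$, the union of these parts is not strong, so it has a cut of weight less than $\lambda$. That cut splits no part, and we apply induction to its two sides.

Start with $B=\emptyset$ and scan the candidates in decreasing order of $c_e$. Put $e$ in $B$ if its endpoints lie in different parts of $G+B$. Consider any moment of the scan, and let $p$ be the number of parts at that moment.

\emph{The edges added later have total weight at most $(\lambda+\Lambda)(p-1)$.} Each of them runs between parts when it is added. One addition merges at most one group of parts. If this group has $j\ge2$ parts, the edges that become internal weigh at most $\lambda(j-1)+\Lambda\le(\lambda+\Lambda)(j-1)$. If $p'$ parts remain at the end, the edges between them weigh at most $\lambda(p'-1)$. Summing gives the bound.

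\emph{If $\delta^*\le\delta$ and $p\ge2$, the unscanned edges of $S^*$ weigh at least $\Lambda p/10$.} In $G+S^*$, the edges between the $p$ parts weigh at least $\Lambda p/2$. Those that belong to $G$ or have been scanned are already in $G+B$, so they weigh at most $\lambda p=2\Lambda p/5$.

Suppose that $\delta^*\le\delta$. The second statement shows that only one part remains at the end, so $G+B$ has minimum cut at least $\lambda$. Since $\lambda+\Lambda=14\Lambda/10$, the two statements together give, for every $z>0$,
\[ \sum_{e\in B:\ c_e<z}c_e\le14\sum_{e\in S^*:\ c_e<z}c_e . \]
Multiply by $z^{-2}$ and integrate over $z>0$. Each edge contributes $c_e\int_{c_e}^\infty z^{-2}\,dz=1$ to its sum, so $|B|\le14k$. If the scan ends with more than one part or more than $14k$ edges, we report that $\delta^*>\delta$. \qed

\section{Proof of Lemma~\ref{lem:cuts}}

Activate each edge $e$ at an independent exponential time of rate $w_e$, and let $\kappa_t$ be the number of clusters at time $t$. At time $1$ we see a realization of $\Gamma$.

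When there are $j\ge2$ clusters, two of them merge at rate at least $j\mu/2$. For $r\ge2$, a merge decreases $\binom jr$ by $\binom{j-1}{r-1}=\frac rj\binom jr$. So $\phi(t)=\E\binom{\kappa_t}r$ satisfies $\phi'\le-r\mu\phi/2$, and
\begin{equation}\label{eq:moments}
\E\binom{\kappa_t}r\le\frac{(ne^{-t\mu/2})^r}{r!}\qquad(r\ge2).
\end{equation}

(a) The number of cuts with no active edge at time $t$ is $2^{\kappa_t-1}-1=\sum_{r\ge2\text{ even}}\binom{\kappa_t}r$. Take $t=2\ln n/\mu\le1$. By~\eqref{eq:moments},
\[ \sum_Ue^{-t\,w(\partial U)}\le\sum_{r\ge2}\frac1{r!}\le1 . \]
A cut of weight at most $\rho\mu$ contributes at least $n^{-2\rho}$ to this sum, which gives the count. For any other cut,
\[ e^{-w(\partial U)}\le e^{-(1-t)\rho\mu}\,e^{-t\,w(\partial U)}=(n^2e^{-\mu})^\rho\,e^{-t\,w(\partial U)}, \]
and summing gives the second bound.

(b) Write $\kappa=\kappa_1$. If $u$ and $v$ are connected, every cut separating them has an active edge. Otherwise exactly $2^{\kappa-2}$ such cuts have none. For $\kappa\ge3$ we have $2^{\kappa-2}\le2\sum_{r\ge3}\binom\kappa r$, since $2^{\kappa-3}$ sets of clusters contain three fixed clusters. Put $h=ne^{-\mu/2}\le1$. By~\eqref{eq:moments}, the sum in question is at most
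\[ \Q_\Gamma(u,v)+2\sum_{r\ge3}\frac{h^r}{r!}\le\Q_\Gamma(u,v)+h^3 . \]
This proves (b). \qed

\end{document}
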